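# The Koszul resolution of string vertices via an inner differential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Căldăraru, Costello and Tu on Koszul resolutions of the DGLAs built from moduli spaces of curves and from Hochschild chains. We embed each resolution in a Lie algebra of commutators so that $\iota+\hbar\Delta$ becomes the bracket with a single element. All the DGLA identities then follow from associativity. The argument also removes the Hodge–de Rham degeneration hypothesis.

**Contents.** 1. Introduction. 2. DGLAs induced by a star product. 3. Moduli spaces and string vertices. 4. Hochschild chains.

## 1. Introduction

**1.1.** The string vertices of Sen–Zwiebach [SZ] are chains on moduli spaces of curves which solve a quantum master equation. Costello [Cos2] characterized them as the essentially unique Maurer–Cartan element of a differential graded Lie algebra (DGLA) $\mathfrak g$ built from surfaces without inputs. The field theory of a cyclic $A_\infty$-algebra, however, only evaluates surfaces with at least one input. Căldăraru, Costello and Tu [CCT] therefore replaced $\mathfrak g$ by a resolution $\widehat{\mathfrak g}$ built from such surfaces. Our purpose is to simplify the proof of their two main theorems.

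**1.2.** Let $(V,\partial)$ be a complex with circle operators $B_1,\dots,B_{k+l}$ and a compatible action of $\Sigma_k\times\Sigma_l$. We write
$$V_{\mathsf{hS}}=\big(V[u_1^{-1},\dots,u_{k+l}^{-1}]\otimes \mathrm{sgn}_k\big)_{\Sigma_k\times\Sigma_l},$$
with differential $\partial+uB=\partial+\sum u_iB_i$. Here $u_i$ has degree $-2$ and annihilates $u_i^0$.

Let $M^{\mathsf{fr}}_{g,k,l}$ be the moduli space of genus $g$ curves with $k$ framed inputs and $l$ framed outputs. The operators of [CCT], recalled in (2.5) and (2.7), are as follows.

- $\iota$ turns an output into an input.
- $\Delta$ sews two outputs of one operation.
- $\{-,-\}$ sews an output of one operation to an output of another.
- $\{-,-\}_r$ sews $r$ outputs of one operation to $r$ inputs of another.

The last three insert a circle twist at each sewing. We set $\bar\iota x=(-1)^{|x|}\iota x$, where $|x|$ is the unshifted degree.

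**1.3. Theorem A.** *Put $V_{g,k,l}=C_*(M^{\mathsf{fr}}_{g,k,l})_{\mathsf{hS}}$, give $\hbar$ and $\lambda$ degree $-2$, and let*
$$\mathfrak g=\Big(\bigoplus_{g,\,n\ge1}V_{g,0,n}[1]\Big)[[\hbar,\lambda]],\qquad \widehat{\mathfrak g}=\Big(\bigoplus_{g,\,k\ge1,\,l}V_{g,k,l}[2-k]\Big)[[\hbar,\lambda]].$$

1. *The following are DGLAs:*
$$\big(\mathfrak g,\ \partial+uB+\hbar\Delta,\ \{-,-\}\big),\qquad \Big(\widehat{\mathfrak g},\ \partial+uB+\iota+\hbar\Delta,\ \sum_{r\ge1}\frac{\hbar^{r-1}}{r!}\{-,-\}_r\Big).$$
2. *The map $\bar\iota:\mathfrak g\to\widehat{\mathfrak g}$ is a quasi-isomorphism of DGLAs.*
3. *There is a Maurer–Cartan element $\widehat{\mathcal V}=\sum\widehat{\mathcal V}_{g,k,l}\,\hbar^g\lambda^{2g-2+k+l}$ of $\widehat{\mathfrak g}$, with $\widehat{\mathcal V}_{g,k,l}\in V_{g,k,l}$, such that $\widehat{\mathcal V}_{0,1,2}$ is one half of a point. Any two such elements are gauge equivalent.*

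**1.4. Theorem B.** *Let $A$ be a smooth and proper cyclic $A_\infty$-algebra of Calabi–Yau dimension $d$. Put $L=CC_*(A)[d]$ and $W_{k,l}=\operatorname{Hom}(L^{\otimes k},L^{\otimes l})_{\mathsf{hS}}$, and give $\hbar$ degree $2d-2$. The formulas of Theorem A(1), with $\partial=b$, define DGLA structures on*
$$\mathfrak h=\Big(\bigoplus_{n\geq 0}W_{0,n}[1-2d]\Big)[[\hbar,\lambda]],\qquad \widehat{\mathfrak h}=\Big(\bigoplus_{k\ge1,\,l}W_{k,l}[2-2d+2dk-k]\Big)[[\hbar,\lambda]].$$
*Let $\mathfrak h^+$ be the quotient of $\mathfrak h$ by the summand $n=0$. Then $\bar\iota:\mathfrak h^+\to\widehat{\mathfrak h}$ is a quasi-isomorphism of DGLAs.*

**1.5. Remark.** In [CCT], Theorem B also assumes Hodge–de Rham degeneration. The quotient $\mathfrak h^+$ appears in their proof, and it is necessary: when $A$ is the ground field, the constants are nonzero homology classes killed by $\iota$.

The sign in $\bar\iota$ is the one used in [CT, §4.3]. To make $\iota$ itself the morphism, negate the differential and bracket of its source. This gives an isomorphic DGLA, via $x\mapsto(-1)^{|x|}x$.

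**1.6.** In [CCT] the two DGLA structures are checked separately. For the resolution, the Leibniz rule is a cancellation between the $r$-th and $(r+1)$-st brackets, and the Jacobi identity is a cancellation of 36 diagrams. The two quasi-isomorphisms also have separate proofs, the second using degeneration. The later account [CT] keeps degeneration among its standing assumptions.

Our proof rests on one observation. Twisted sewing is composition through a map $\theta:E\to F$ from outputs to inputs. This map factors through $U=E\oplus F$ as a split injection followed by a split surjection. The resolution therefore embeds among the operations on $U$, where the twists disappear and the bracket comes from the commutator of an associative product. Moreover, the pairings defining $\iota$ and $\Delta$ are blocks of one symmetric form on $U$, and $\iota+\hbar\Delta$ is the bracket with half of that form.

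**1.7.** Several ingredients are due to others. The associative product appears in Merkulov–Vallette [MV, Propositions 5 and 6] and in Drummond-Cole–Terilla–Tradler [DTT]. Costello [Cos2] already related $\Delta$ to a Weyl algebra, and the induction in (3.4) is his; see also [CZ]. Proposition 2.8 is an instance of the derived bracket construction [Kos]. The comparison with a Koszul complex comes from [CCT]. The new step is the embedding in Theorem 2.6.

We quote Harer's bound on the homology of $M_{g,n}$, the existence of the Mukai pairing on Hochschild chains, and Shklyarov's nondegeneracy theorem. Each is stated where it is used. No result of [CCT] is assumed.

**1.8. Conventions.** The ground field has characteristic zero, so coinvariants of finite groups are exact. Gradings are homological, $V[k]_m=V_{m-k}$, and $C_*$ denotes normalized singular chains. Moduli spaces of curves satisfy $2g-2+k+l>0$. All signs, including those attached to shifts, are fixed by the Koszul rule. We work with parities and record integer degrees in (2.9).

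## 2. DGLAs induced by a star product

This section contains the algebra common to both theorems. We construct one DGLA containing operations with any number of inputs, extract the two DGLAs of [CCT] from it, and compare them.

**2.1. The setting.** Let $\mathcal P$ be a dg PROP. We regard it as a symmetric monoidal dg category with objects $L^{\otimes n}$, unit $\mathbf 1=L^{\otimes0}$, and $\mathcal P(k,l)=\operatorname{Hom}(L^{\otimes k},L^{\otimes l})$. Write $\sigma$ for the symmetry. We assume given closed morphisms $B:L\to L$, odd, and $M:L\otimes L\to\mathbf 1$, even, with
$$B^2=0,\qquad M\sigma=M,\qquad M(B\otimes1)=M(1\otimes B).\tag{1}$$

The circle operators on $\mathcal P(k,l)$ are $x\mapsto Bx$ at an output and $x\mapsto(-1)^{|x|}xB$ at an input. Let $\mathfrak a_{k,l}$ be $\mathcal P(k,l)_{\mathsf{hS}}$ with its parity shifted by $k$.

**2.2. Matchings.** For an object $U$ of any symmetric monoidal dg category, let $\mathcal W(U)$ be the space of polynomials in $\hbar$ with coefficients in
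$$\bigoplus_{k,l\ge0}\operatorname{Hom}(U^{\otimes k},U^{\otimes l})_{\Sigma_k\times\Sigma_l}.$$

Given operations $x$ and $y$, a *matching* from $y$ to $x$ is a bijection between some outputs of $y$ and some inputs of $x$. It determines a composite $(x\otimes1)\,\pi\,(y\otimes1)$. Here the permutation $\pi$ joins the matched legs, and the identities carry the unmatched ones. The order of the free legs is immaterial in the coinvariants.

Let $x\circ_ry$ be the sum of these composites over all matchings of size $r$. This sum is well defined on coinvariants.

**Lemma 2.3.** *With the differential of the category, $\mathcal W(U)$ is a DGLA for the bracket*
$$[x,y]=\sum_{r\ge1}\hbar^{r-1}\big(x\circ_ry-(-1)^{|x||y|}y\circ_rx\big).$$

*Proof.* Put $x\star y=\sum_{r\ge0}\hbar^r\,x\circ_ry$. Both $(x\star y)\star z$ and $x\star(y\star z)$ are sums over triples of matchings, from $y$ to $x$, from $z$ to $x$, and from $z$ to $y$, in which no leg is used twice. In either sum a triple of total size $r$ contributes $\hbar^r$ times the same composite
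$$(x\otimes1)\,\pi\,(y\otimes1)\,\pi'\,(z\otimes1).$$
No sign occurs, since permutations are morphisms of degree zero and $x,y,z$ stay in order. Thus $\star$ is associative. The differential is a derivation of $\star$ because permutations are closed.

The product $x\circ_0y=x\otimes y$ is graded commutative on coinvariants. Hence $\hbar[x,y]$ is the graded commutator of $\star$. The DGLA identities follow, since multiplication by $\hbar$ is injective. ∎

**2.4. The objects $E$ and $F$.** Enlarge the category $\mathcal P$ by finite direct sums, parity shifts and twisted objects, as in [BK]. A twisted object is a pair $(X,t)$, where $t$ is a closed odd endomorphism with $t^2=0$. A morphism $f:(X,t)\to(X',t')$ has differential
$$\delta f=\partial f+t'f-(-1)^{|f|}ft,$$
and the tensor product carries the twist $t\otimes1+1\otimes t'$. The result is again a symmetric monoidal dg category.

Fix $N\ge0$ and define
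$$E=\Big(\bigoplus_{a=0}^NL\,u^{-a},\ uB\Big),\qquad F'=\Big(\bigoplus_{a=0}^NL\,v^{a},\ -vB\Big),$$
where $u\cdot u^0=0$ and $v\cdot v^N=0$. Let $F$ be the parity shift of $F'$, and let $s:F'\to F$ be the canonical closed odd isomorphism.

For a morphism $F'^{\otimes k}\to E^{\otimes l}$, label its component on $Lv^a$ at the $i$-th input by $u_i^{-a}$. Then $\delta$ becomes $\partial+uB$. Replacing $F'$ by $F$ shifts the parity by $k$ and twists the action of $\Sigma_k$ by the sign. Therefore
$$\mathfrak a^N_{k,l}=\operatorname{Hom}(F^{\otimes k},E^{\otimes l})_{\Sigma_k\times\Sigma_l}$$
is the subcomplex of $\mathfrak a_{k,l}$ in which all exponents are at least $-N$. These subcomplexes exhaust $\mathfrak a_{k,l}$.

Let $\theta':E\to F'$ have the single component $B:Lu^0\to Lv^0$. It is closed because $B^2=0$.

Let $\mu':F'\otimes E\to\mathbf 1$ be $M$ on each $Lv^a\otimes Lu^{-a}$ and zero elsewhere. The only possible components of $\delta\mu'$ lie on $Lv^a\otimes Lu^{-a-1}$. They equal $M(B\otimes1)-M(1\otimes B)=0$, so $\mu'$ is closed.

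We obtain closed morphisms
$$\theta=s\theta':E\to F,\qquad \mu=\mu'(s^{-1}\otimes1):F\otimes E\to\mathbf 1,\qquad \Omega=\mu(\theta\otimes1):E\otimes E\to\mathbf 1 .$$
The first is even and the other two are odd. The only component of $\Omega$ is $M(B\otimes1)$, on $Lu^0\otimes Lu^0$. By (1), $\Omega\sigma=\Omega$.

**2.5. The operators.** On the spaces $\mathfrak a^N_{k,l}$ we define:

- $\iota x=\sum_i\iota_ix$, where $\iota_i$ feeds the $i$-th output into the second input of $\mu$;
- $\Delta x$, the sum over unordered pairs of outputs of the composite with $\Omega$;
- $x\circ_ry$, as in (2.2) but with $\theta$ inserted at each matched leg;
- $\{x,y\}_r=r!\,\big(x\circ_ry-(-1)^{|x||y|}y\circ_rx\big)$.

Thus $\iota$ uses $M$ to turn an output into an input with the same power of $u$. The other operators sew legs labeled $u^0$ and insert $B$. These are the sewings of [CCT]; the factor $r!$ accounts for their summation over ordered $r$-tuples. The operators are compatible with increasing $N$, so they are defined on the spaces $\mathfrak a_{k,l}$.

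**Theorem 2.6.** *The space $\mathfrak a$ of polynomials in $\hbar$ with coefficients in $\bigoplus_{k,l\ge0}\mathfrak a_{k,l}$ is a DGLA for*
$$D=\delta+\iota+\hbar\Delta,\qquad [-,-]=\sum_{r\ge1}\frac{\hbar^{r-1}}{r!}\{-,-\}_r .$$

*Proof.* We may fix $N$. Put $U=E\oplus F$. Let $j:E\to U$ be the inclusion, and let $p=(\theta,1):U\to F$. Both are closed and even, and $pj=\theta$. Define
$$\mathfrak a^N_{k,l}\longrightarrow\mathcal W(U),\qquad x\longmapsto\tilde x=j^{\otimes l}\,x\,p^{\otimes k}.$$
This map is injective, because a left inverse of $j$ and a right inverse of $p$ give a retraction. It commutes with $\delta$. It commutes with each $\circ_r$, and hence with the brackets, because $pj=\theta$.

Let $\omega:U\otimes U\to\mathbf 1$ have the blocks
$$\Omega\text{ on }E\otimes E,\qquad \mu\text{ on }F\otimes E,\qquad \mu\sigma\text{ on }E\otimes F,\qquad 0\text{ on }F\otimes F.$$
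It is closed, odd and symmetric, and
$$\omega(1\otimes j)=\mu(p\otimes1),\qquad \omega(j\otimes j)=\Omega.\tag{2}$$

The element $\Theta=\frac12\omega$ of $\mathcal W(U)$ has no outputs, so $[\Theta,\Theta]=0$. As $\Theta$ is closed, $\delta+[\Theta,-]$ is a square-zero derivation of the bracket. Moreover,
$$[\Theta,\tilde x]=\Theta\circ_1\tilde x+\hbar\,\Theta\circ_2\tilde x=\widetilde{\iota x}+\hbar\,\widetilde{\Delta x}.$$
Indeed, each output of $x$, and each unordered pair of outputs, occurs in exactly two matchings with $\omega$. The two give the same composite by symmetry, and (2) identifies that composite.

Thus $x\mapsto\tilde x$ identifies our space, with $D$ and $[-,-]$, with a sub-DGLA of $(\mathcal W(U),\delta+[\Theta,-])$. ∎

**2.7. The two DGLAs.** The inputs of $y$ survive in $x\circ_ry$. Hence the part of $\mathfrak a$ with $k\ge1$ is a sub-DGLA, which we call $\widehat{\mathfrak g}^{\mathcal P}$.

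Let $\mathfrak g^{\mathcal P}$ be the part with $k=0$, with its parity reversed. We continue to write $|x|$ for the parity in $\mathfrak a$. On $\mathfrak g^{\mathcal P}$ put
$$Q=\delta+\hbar\Delta,\qquad \bar\iota x=(-1)^{|x|}\iota x,\qquad \{x,y\}=[\bar\iota x,y].$$
Since $\bar\iota x$ has one input and $y$ has none, $\{x,y\}=\bar\iota x\circ_1y$. This is $(-1)^{|x|}$ times the sum of all ways of applying $\Omega$ to one output of $x$ and one of $y$ in $x\otimes y$. It is therefore the Sen–Zwiebach bracket.

**Proposition 2.8.** *The triple $(\mathfrak g^{\mathcal P},Q,\{-,-\})$ is a DGLA, and $\bar\iota:\mathfrak g^{\mathcal P}\to\widehat{\mathfrak g}^{\mathcal P}$ is a morphism of DGLAs.*

*Proof.* Sorting $D^2=0$ by the number of inputs gives $Q^2=Q\iota+\iota Q=\iota^2=0$. Hence $D\bar\iota=\bar\iota Q$.

Elements $x,y$ without inputs satisfy $[x,y]=0$. Applying $D$ gives $[\iota x,y]+(-1)^{|x|}[x,\iota y]=0$, which is the antisymmetry
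$$\{x,y\}=-(-1)^{(|x|+1)(|y|+1)}\{y,x\}.$$

Next, the Leibniz rule in $\mathfrak a$ gives
$$Q\{x,y\}+\iota\{x,y\}=\{Qx,y\}+(-1)^{|x|+1}\{x,Qy\}+(-1)^{|x|+1}[\bar\iota x,\iota y].$$
The terms without inputs say that $Q$ is a derivation. The terms with one input say that $\bar\iota\{x,y\}=[\bar\iota x,\bar\iota y]$. Finally,
$$\{\{x,y\},z\}=[[\bar\iota x,\bar\iota y],z]=\{x,\{y,z\}\}-(-1)^{(|x|+1)(|y|+1)}\{y,\{x,z\}\}$$
by the Jacobi identity in $\mathfrak a$. ∎

**2.9. Constants, series and degrees.** The constants $\mathfrak a_{0,0}$ are killed by $\iota$ and $\Delta$, so they span a central dg ideal of $\mathfrak g^{\mathcal P}$. We denote the quotient by $(\mathfrak g^{\mathcal P})^+$; the map $\bar\iota$ factors through it. All the structures extend to power series in $\hbar$ and $\lambda$, and from now on we use these extensions.

Suppose $B$ has degree $1$ and $M$ has degree $-2d$. Before any shifts, the operators $\iota$, $\Delta$, $\{-,-\}$ and $\{-,-\}_r$ have degrees $-2d$, $1-2d$, $1-2d$ and $r$. With the shifts of Theorem B and $\deg\hbar=2d-2$, both differentials have degree $-1$, while both brackets and $\bar\iota$ have degree $0$. Setting $d=0$ gives the degrees of Theorem A.

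**2.10. Comparing the two DGLAs.** Let $\beta:\mathcal P(k,l)\to\mathcal P(k+1,l-1)$ be the map that feeds the first output into one input of $M$.

**Proposition 2.11.** *Fix $n\ge1$. For $0\le k\le n$, let $P_k\subset\mathcal P(k,n-k)$ be subcomplexes stable under permutations and circle operators. Suppose that $\beta$ restricts to quasi-isomorphisms $P_k\to P_{k+1}$ for $k<n$. Then*
$$\bar\iota:\big((P_0)_{\mathsf{hS}},\ \delta\big)\longrightarrow\Big(\bigoplus_{k\ge1}(P_k)_{\mathsf{hS}},\ \delta+\iota\Big)$$
*is a quasi-isomorphism, with the shifts understood.*

*Proof.* Up to sign, $\bar\iota$ induces the connecting map for the subcomplex $k\ge1$ of
$$K=\Big(\bigoplus_{k\ge0}(P_k)_{\mathsf{hS}},\ \delta+\iota\Big).$$
So we must show that $K$ is acyclic. Homology commutes with increasing unions, and we may replace $K$ by its part with exponents at least $-N$.

Let $X\subset\operatorname{Hom}(\mathbf 1,E^{\otimes n})$ consist of the morphisms with components in $P_0$. Let $\Lambda$ be the exterior algebra on odd variables $\eta_1,\dots,\eta_n$, permuted by $\Sigma_n$. The Koszul complex
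$$C=\Big((\Lambda\otimes X)_{\Sigma_n},\ \delta+\sum_i\eta_i\Big)$$
is contracted by $\frac1n\sum_i\partial/\partial\eta_i$. Define
$$\Phi:C\to K,\qquad \Phi(\eta_{i_1}\cdots\eta_{i_k}\otimes x)=\iota_{i_1}\cdots\iota_{i_k}x,$$
where the indices refer to the original outputs of $x$. The right side is alternating in the indices, because $\mu$ is odd and we take coinvariants on the inputs. Thus $\Phi$ is well defined. It is a chain map because $\delta\iota_i=-\iota_i\delta$ and $\iota=\sum_i\iota_i$.

The part of $C$ of exterior degree $k$ is $(\eta_1\cdots\eta_k\otimes X)_{\Sigma_k\times\Sigma_{n-k}}$. Before taking these coinvariants, $\Phi$ applies $\beta^k$ to the coefficient of each $u$-monomial, up to signs and a reordering of legs.

Filter by total $u$-degree. The filtration is finite and the associated graded differential is $\partial$. The hypothesis on $\beta$ therefore makes this map a quasi-isomorphism for $\delta$, and it remains one on coinvariants. The finite filtration by $k$ now shows that $\Phi$ is a quasi-isomorphism. Hence $K$ is acyclic. ∎

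**2.12.** We shall combine this with an elementary fact. An $\hbar$-linear chain map between complexes of power series in $\hbar$ is a quasi-isomorphism if it is one modulo $\hbar$. To see this, take a cycle in the mapping cone. Its lowest $\hbar$-coefficient is a cycle in the cone modulo $\hbar$, so it can be removed by subtracting a boundary. The successive corrections converge $\hbar$-adically.

## 3. Moduli spaces and string vertices

We now apply Section 2 to chains on moduli spaces and prove Theorem A.

**3.1. The PROP of surfaces.** A framing at a marked point is a holomorphic coordinate $z$ centered there, defined near a closed disc $|z|\le1$. These discs are required to be disjoint. Two framed points are sewn by removing the open discs and imposing $zw=1$.

Let $\mathcal S(k,l)$ be the space of possibly disconnected surfaces with $k$ inputs and $l$ outputs, whose components are of two kinds:

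- stable framed curves;
- infinitely thin annuli $a_t$, for $t\in S^1$, having either two inputs or one input and one output.

Sewing one end of $a_t$ to a framed point replaces $z$ by $tz$ and gives the point the label of the other end. Sewing both ends imposes $tzw=1$. Sewing $a_t$ to $a_{t'}$ gives $a_{tt'}$. These rules make $\mathcal S$ a topological PROP, and the shuffle map makes $\mathcal P=C_*(\mathcal S)$ a dg PROP.

Let $B$ be the fundamental cycle of $\{a_t\}\subset\mathcal S(1,1)$, and let $M$ be the point $a_1\in\mathcal S(2,0)$. The Pontryagin product on $C_*(S^1)$ is graded commutative, so $B^2=0$. The point $M$ is fixed by $\sigma$. Both $M(B\otimes1)$ and $M(1\otimes B)$ are the fundamental cycle of $\{a_t\}\subset\mathcal S(2,0)$. Thus (1) holds, and the circle operators are induced by rotating the framings.

**3.2. Proof of Theorem A(1) and (2).** The space $M^{\mathsf{fr}}_{g,k,l}$ is a connected component of $\mathcal S(k,l)$. Our operators preserve chains of connected stable surfaces:

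- $\iota$ preserves the genus, and $\Delta$ raises it by one;
- sewing surfaces of genera $g$ and $g'$ along $r\ge1$ pairs of legs gives a connected surface of genus $g+g'+r-1$.

So $\mathfrak g$ and $\widehat{\mathfrak g}$ are sub-DGLAs of $(\mathfrak g^{\mathcal P})^+$ and $\widehat{\mathfrak g}^{\mathcal P}$, and $\bar\iota$ is a morphism between them.

For fixed $(g,n)$, take $P_k=C_*(M^{\mathsf{fr}}_{g,k,n-k})$. Here $\beta$ only relabels a point, so it is an isomorphism. By Proposition 2.11, $\bar\iota$ is a quasi-isomorphism modulo $\hbar$. By (2.12), it is a quasi-isomorphism. ∎

**Lemma 3.3.** *If $n\ge1$ and $(g,n)\ne(0,3)$, then $H_i(V_{g,0,n})=0$ for $i\ge6g-7+2n$.*

*Proof.* The complex $V_{g,0,n}$ computes the equivariant homology of $M^{\mathsf{fr}}_{g,0,n}$ for the group $(S^1)^n\rtimes\Sigma_n$. Framings form a torus up to homotopy, and curves have finite automorphism groups. In characteristic zero this homology is therefore $H_*(M_{g,n}/\Sigma_n)$.

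Harer's theorem [Har] says that, for $n\geq1$, the rational homology of $M_{g,n}$ vanishes above degree $n-3$ when $g=0$, and above degree $4g-4+n$ when $g\ge1$. This proves the claim except for $(0,4)$ and $(1,1)$. In those two cases $6g-7+2n=1$, and the coarse space $M_{g,n}/\Sigma_n$ is the affine $j$-line. ∎

**3.4. Proof of Theorem A(3).** Put
$$\widehat{\mathfrak g}_{g,n}=\bigoplus_{k\ge1}V_{g,k,n-k}[2-k]\,\hbar^g\lambda^{2g-2+n},$$
and give this space weight $3g-2+n$. Weights are positive, and only $(0,3)$ has weight one.

The operator $D_0=\delta+\iota$ preserves weight, and $\hbar\Delta$ raises it by one. The term $\hbar^{r-1}\{-,-\}_r$ sends weights $w,w'$ to $w+w'+r-1$. The product of the $\widehat{\mathfrak g}_{g,n}$ is a sub-DGLA, complete for the weight filtration, and we work inside it.

By Proposition 2.11,
$$H_m(\widehat{\mathfrak g}_{g,n},D_0)\cong H_{m+6g-5+2n}(V_{g,0,n}).$$
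By Lemma 3.3, $H_{-1}$ and $H_{-2}$ vanish in weights at least two.

*Weight one.* Here $H_{-1}$ is one-dimensional. Let $\mathcal V_{0,3}$ be one sixth of a point. Then $\iota\mathcal V_{0,3}\,\lambda$ is a $D_0$-cycle, given by a $0$-chain of total mass $\frac12$. The mass of the $k=1$ component vanishes on boundaries, so it detects the class of a cycle of degree $-1$.

Since $M^{\mathsf{fr}}_{0,1,2}$ is connected, adding a $D_0$-boundary makes the $k=1$ component one half of any prescribed point. Hence a weight-one cycle with the required initial condition exists, and any two are homologous.

*Existence.* Start with such a cycle $x$. Suppose that $R=Dx+\frac12[x,x]$ vanishes in weights below $w$, where $w\ge2$. The Bianchi identity $DR+[x,R]=0$ gives $D_0R_w=0$. As $R_w$ has degree $-2$, we have $R_w=D_0y$ with $y$ of weight $w$. Replacing $x$ by $x-y$ makes $R$ vanish in weight $w$ as well. The limit is the required solution.

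*Uniqueness.* Let $x$ and $x'$ be solutions that agree in weights below $w$. Subtracting their equations shows that $x_w-x'_w$ is a $D_0$-cycle of degree $-1$. It equals $D_0y$ for some $y$ of degree zero and weight $w$. For $w\ge2$ this follows from the vanishing of $H_{-1}$, and for $w=1$ from the initial condition.

The gauge transform $e^y\cdot x$ equals $x-D_0y$ modulo weights above $w$, so it agrees with $x'$ through weight $w$. The composite of these gauge transformations converges and takes $x$ to $x'$. ∎

**3.5. Remark.** The same induction in $\mathfrak g$ produces Costello's string vertex $\mathcal V$, with leading term $\mathcal V_{0,3}$. The uniqueness argument shows that $\widehat{\mathcal V}$ is gauge equivalent to $\bar\iota\mathcal V$.

## 4. Hochschild chains

We finish by applying Section 2 to the endomorphism PROP of $L=CC_*(A)[d]$. As in [CCT], the cyclic algebra $A$ is finite-dimensional and unital, and Hochschild chains are reduced.

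**4.1. The Mukai pairing.** Ribbon graphs act on $L$ by [KS], [Cos1] and [WW]. We need only the two operations which define the operators of Theorem B. They are the Connes operator $B$, of degree $1$, and the Mukai pairing $M$, of degree $-2d$. Both are closed, $B^2=0$, the pairing is graded symmetric, and $B$ is self-adjoint for it. These are the relations (1).

We also use Shklyarov's theorem [Shk, Theorem 4]; see [She, §5] and [Gan, §3.6] for the $A_\infty$ setting. It states: *if $A$ is smooth and proper, then $HH_*(A)$ is finite-dimensional and the Mukai pairing on it is nondegenerate.*

**4.2. Proof of Theorem B.** Take $\mathcal P(k,l)=\operatorname{Hom}(L^{\otimes k},L^{\otimes l})$. Then $\mathfrak h=\mathfrak g^{\mathcal P}$ and $\widehat{\mathfrak h}=\widehat{\mathfrak g}^{\mathcal P}$. Theorem 2.6, Proposition 2.8 and (2.9) provide the DGLA structures and the morphism $\bar\iota:\mathfrak h^+\to\widehat{\mathfrak h}$.

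Put $H=H_*(L)$. Since we work over a field,
$$H_*(\mathcal P(k,l))=\operatorname{Hom}(H^{\otimes k},H^{\otimes l}).$$
On homology, $\beta$ applies the map $H\to H^\vee$ defined by the Mukai pairing to one output. By Shklyarov's theorem this is an isomorphism of finite-dimensional spaces, so $\beta$ is a quasi-isomorphism.

Proposition 2.11 now applies to $P_k=\mathcal P(k,n-k)$ for every $n\ge1$. Thus $\bar\iota$ is a quasi-isomorphism modulo $\hbar$, and (2.12) completes the proof. ∎

## References

[BK] A. Bondal, M. Kapranov, *Enhanced triangulated categories*, Mat. Sb. 181 (1990).

[CCT] A. Căldăraru, K. Costello, J. Tu, *Categorical enumerative invariants, I: String vertices*, arXiv:2009.06673.

[CT] A. Căldăraru, J. Tu, *Effective categorical enumerative invariants*, arXiv:2404.01499.

[Cos1] K. Costello, *Topological conformal field theories and Calabi–Yau categories*, Adv. Math. 210 (2007).

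[Cos2] K. Costello, *The Gromov–Witten potential associated to a TCFT*, arXiv:math/0509264.

[CZ] K. Costello, B. Zwiebach, *Hyperbolic string vertices*, arXiv:1909.00033.

[DTT] G. Drummond-Cole, J. Terilla, T. Tradler, *Algebras over $\Omega(\mathrm{coFrob})$*, arXiv:0807.1241.

[Gan] S. Ganatra, *Automatically generating Fukaya categories and computing quantum cohomology*, arXiv:1605.07702.

[Har] J. Harer, *The virtual cohomological dimension of the mapping class group of an orientable surface*, Invent. Math. 84 (1986).

[KS] M. Kontsevich, Y. Soibelman, *Notes on $A_\infty$-algebras, $A_\infty$-categories and non-commutative geometry*, Lecture Notes in Physics 757 (2009).

[Kos] Y. Kosmann-Schwarzbach, *Derived brackets*, Lett. Math. Phys. 69 (2004).

[MV] S. Merkulov, B. Vallette, *Deformation theory of representations of prop(erad)s*, arXiv:0707.0889.

[SZ] A. Sen, B. Zwiebach, *Quantum background independence of closed-string field theory*, Nuclear Phys. B 423 (1994).

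[She] N. Sheridan, *Formulae in noncommutative Hodge theory*, arXiv:1510.03795.

[Shk] D. Shklyarov, *Hirzebruch–Riemann–Roch-type formula for DG algebras*, Proc. London Math. Soc. 106 (2013).

[WW] N. Wahl, C. Westerland, *Hochschild homology of structured algebras*, Adv. Math. 288 (2016).
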